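\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb{P}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\dL}{\mathrm{d}_L}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\toinp}{\overset{\Pv}{\longrightarrow}}
\newcommand{\toindis}{\overset{d}{\longrightarrow}}
\newcommand{\toas}{\overset{a.s.}{\longrightarrow}}

\begin{document}
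\title[Explosion in stationary spatial networks]{Explosion and distances in stationary spatial networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first passage percolation on an arbitrary stationary random graph in $\R^d$ in which the Euclidean length of edges has a polynomial tail. The graph and its edge-weights may be dependent. Let $V_x$ be the time needed to reach infinitely many vertices from $x$. Under a finite-energy condition, we show that whenever $V_x<\infty$, the weighted distance from $x$ to any $y$ in its component is at most $V_x+V_y$, and that the difference tends to zero almost surely as $\|y\|\to\infty$. Van der Hofstad and Komj\'athy conjectured this for scale-free percolation, and the resulting limit law was known for particular models. The tail condition is optimal: the conclusion can fail under every subpolynomial bound on the tail.

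Without explosion, we assume that edges can be inserted at polynomial cost. We then show that the distance between two vertices is the sum of their escape times from Euclidean balls, up to the increase of these times when the radius is raised to a fixed power. Hence doubly logarithmic or polylogarithmic escape forces distances of the same order. Finally, the integral criterion for explosion in scale-free percolation is necessary on every network with a polynomial tail whose degrees have a moment of order larger than one. The main tool is a Burton--Keane argument in which the Moore bound replaces the counting of trifurcations.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
If an infection can get \emph{somewhere} far away quickly, can it get \emph{everywhere} quickly? How much do we need to know about a network to tell?
These questions compare two quantities in first passage percolation, where each edge of a graph carries a random transmission time. The first is the time to escape from a large neighbourhood of the source. The second is the time to reach a prescribed target. The second is usually much harder to bound from above, since a path must then be steered as well as fast.

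The contrast is sharpest under \emph{explosion}, that is, when infinitely many vertices are reached in finite time. Van der Hofstad and Komj\'athy \cite{HK} studied this on scale-free percolation (SFP), the spatial random graph introduced in \cite{DHH}. They proved that, when the degrees have infinite variance, SFP with i.i.d.\ edge-weights distributed as $L$ explodes if and only if
\begin{equation}\label{eq:I}
\mathbf I(L):=\int_0^\infty F_L^{(-1)}\big(\exp\{-\e^y\}\big)\,\mathrm dy<\infty .
\end{equation}
This criterion goes back to work on branching processes \cite{ADGO}. They determined the first order of distances in the non-explosive, or \emph{conservative}, case. In the explosive case they conjectured that the distance between two remote vertices is asymptotically the sum of their explosion times \cite[Conjecture 1.11]{HK}. The obstacle was that the two optimal paths to infinity might never come close to each other.

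Komj\'athy and Lodewijks \cite{KL} answered the question for SFP, and proved the corresponding limit law for geometric inhomogeneous random graphs (GIRGs) and hyperbolic random graphs. Transmission times that depend on degrees or distances are treated in \cite{KLL,BKLLS}. For non-spatial models see \cite{BHK,JK}. The proofs for spatial models join the two paths through a hierarchy of hubs, which is built from the independence of the vertex-weights and from explicit connection probabilities. Upper bounds on distances in the absence of explosion also rest on constructions of this kind, both in the doubly logarithmic regime \cite{DHH,HK,GGM} and in the polylogarithmic regime \cite{Bis}. A result for general spatial graphs is the linear \emph{lower} bound of L\"uchtrath \cite{Lu}, which applies when long edges and long-range correlations are both weak.

\subsection{Our contribution}
We show that passing from escape times to distances needs no such construction. It follows from stationarity, finite energy and a polynomial bound on the frequency of long edges.

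In Theorem \ref{thm:explosive} we prove the statement of \cite[Conjecture 1.11]{HK} for all networks with these three properties, whatever the mechanism behind the explosion. It follows that an infection covers a positive fraction of space immediately after it explodes, see Corollary \ref{cor:explosive}. Theorem \ref{thm:sharp} shows that the bound on long edges cannot be weakened. Theorem \ref{thm:general} is the counterpart for conservative weights, and in particular for graph distances. It reduces the study of distances in small worlds to a question about a single vertex. Theorem \ref{thm:criterion} gives a universal bound for that question, and shows that \eqref{eq:I} is necessary for explosion on all such networks whose degrees have a moment of order larger than one.

The results apply, for instance, to SFP with arbitrarily correlated stationary vertex-weights and to kernel-based spatial graphs. Theorem \ref{thm:explosive} also covers critical first passage percolation in every dimension. See Remark \ref{rem:examples}.

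\emph{New techniques.} We follow the outline of the uniqueness proof of Burton and Keane \cite{BK} (see \cite{GKN} for long-range models). A local modification creates a positive density of special places, and a deterministic count bounds their number in a box in terms of its boundary. Our special places are \emph{bridges}: light paths between boundary vertices whose ends become far apart when a few edges are deleted. Bridges may form cycles, but they cannot form \emph{short} cycles. The Moore bound therefore allows only $O(m^{1+1/k})$ bridges on $m$ boundary vertices, with $k$ as large as we like. The same count underlies the greedy construction of graph spanners \cite{ADDJS}. It gives a contradiction as soon as the boundary is polynomially smaller than the volume.

\emph{Notation.} We write $\|\cdot\|$ for the Euclidean norm, $Q:=[0,1)^d$ and $\Lambda_n:=[0,n)^d$. Convergence in probability, in distribution and almost surely (a.s.) are denoted by $\toinp$, $\toindis$ and $\toas$. The distribution function of $L$ is $F_L$, and $F_L^{(-1)}(u):=\inf\{t:F_L(t)\ge u\}$. The constant $C$ may change from line to line.

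\subsection{The model and results}
A \emph{spatial network} is a random simple graph $G=(\CV,\CE)$ with $\CV\subset\R^d$ and finite degrees, together with edge-weights $L_e\in[0,\infty)$, $e\in\CE$. We always assume that its law is invariant under translations by $\Z^d$, and that $\Ev[|\CV\cap Q|^2]<\infty$. We set $L_{xy}:=\infty$ when $xy$ is not an edge. The \emph{span} of an edge $xy$ is $\|x-y\|$, and
\[
h(r):=\Ev\big[\#\{x\in\CV\cap Q:\ x\text{ is incident to an edge of span larger than }r\}\big].
\]
We use the following conditions, in which the vertices are enumerated in any measurable way.
\begin{itemize}
\item[(H1)] \emph{Long edges are polynomially rare.} For some $\kappa\in(0,1]$ and all large $r$, we have $h(r)\le r^{-\kappa}$.
\item[(H2)] \emph{Weights can be small.} Almost surely, for every edge $e$ and every $\ve>0$,
\[ \Pv\big(0<L_e<\ve \mid G,(L_f)_{f\ne e}\big)>0 .\]
\item[(H3)] \emph{Edges can be inserted at polynomial cost.} For some $M\ge1$ and $s>0$, almost surely, for all distinct $x,y\in\CV$,
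\[ \Pv\big(1/M\le L_{xy}\le M\mid \CV,(L_f)_{f\ne xy}\big)\ge M^{-1}(1+\|x-y\|)^{-s}.\]
\end{itemize}
The weight of a path is the sum of its edge-weights, and $\dL(x,y)$ is the infimum of the weights of paths from $x$ to $y$. Let $B_t(x):=\{y:\dL(x,y)\le t\}$. The \emph{explosion time} of $x$ is
\[ V_x:=\inf\{t:|B_t(x)|=\infty\}\in[0,\infty]. \]

\begin{theorem}[Distances in the explosive case]\label{thm:explosive}
Consider a spatial network satisfying \textup{(H1)} and \textup{(H2)}. Almost surely, the following holds for every vertex $x$ with $V_x<\infty$. For all $y$ in the component of $x$,
\begin{equation}\label{eq:upper}
\dL(x,y)\le V_x+V_y,
\end{equation}
and, as $\|y\|\to\infty$ within this component,
\begin{equation}\label{eq:limit}
\dL(x,y)-(V_x+V_y)\longrightarrow0 .
\end{equation}
It is enough that the inequality in \textup{(H1)} holds for an unbounded set of $r$.
\end{theorem}

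Thus all paths of finite weight in a component lead to the same point at infinity, and a detour through that point is asymptotically optimal. This determines the course of the infection.

\begin{corollary}\label{cor:explosive}
Assume in addition that $\CV=\Z^d$, that $G$ is connected and that the network is ergodic. Then either $V_0=\infty$ a.s.\ and $\dL(0,x)\toas\infty$ as $\|x\|\to\infty$, or $V_0<\infty$ a.s.\ and the following hold.
\begin{enumerate}
\item[(a)] If the network is mixing, then $\dL(0,x)\toindis V^{(1)}+V^{(2)}$, the sum of two independent copies of $V_0$.
\item[(b)] The distribution function $\Phi$ of $V_0$ is positive on $(0,\infty)$. Almost surely, for every $t\ge0$, the set $B_t(0)$ has density $\Phi(t-V_0)$ in $\Z^d$.
\item[(c)] Almost surely, if $V_x<V_y$, then $\dL(x,z)<\dL(y,z)$ for all but finitely many $z$.
\end{enumerate}
\end{corollary}

Uniqueness of the infinite cluster needs no condition on long edges \cite{GKN}. Theorem \ref{thm:explosive} does, and the next theorem is an exact converse to its last sentence.

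\begin{theorem}[The tail condition is optimal]\label{thm:sharp}
Let $\psi:[1,\infty)\to(0,1]$ be non-increasing with $\log\psi(r)/\log r\to0$. There is a connected spatial network on $\Z^d$ that satisfies \textup{(H2)} and $h(r)\le\psi(r)$ for all large $r$, such that
\[ V_0<\infty\ \text{ a.s.},\qquad \dL(0,x)\toinp\infty\ \text{ as }\|x\|\to\infty. \]
When $\psi(r)=\exp\{-(\log r)^\beta\}$ with $\beta\in(0,1)$, the edge-weights can be taken to be i.i.d.\ exponential.
\end{theorem}

We turn to networks that need not explode. The \emph{escape time} of $x$ at radius $r$ is
\begin{equation}\label{eq:T}
T_x(r):=\inf\{\dL(x,y):\ y\text{ has a neighbour $z$ with }\|z-x\|>r\}.
\end{equation}
It is non-decreasing in $r$. When finite, it is attained by a path inside the Euclidean ball of radius $r$ around $x$, since any path can be stopped just before it first leaves that ball.

\begin{theorem}[Distances and escape times]\label{thm:general}
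Consider a spatial network satisfying \textup{(H1)} and \textup{(H3)}. There are constants $C,K$, depending only on $d,\kappa,s,M$, with the following property. Write $r:=\|x-y\|/3$ and
\[ \Delta_x:=T_x(r^K)-T_x(r),\qquad \Delta_y:=T_y(r^K)-T_y(r), \]
where $\infty-\infty:=\infty$. Almost surely, for every vertex $x$ and all but finitely many of the vertices $y$ with $\Delta_x+\Delta_y\le r$,
\begin{equation}\label{eq:general}
0\le \dL(x,y)-T_x(r)-T_y(r)\le C(1+\Delta_x+\Delta_y).
\end{equation}
\end{theorem}

In a small world, escape times change little when $r$ is replaced by $r^K$. We obtain:

\begin{corollary}\label{cor:general}
Assume \textup{(H1)}, \textup{(H3)} and $\CV=\Z^d$. Let $f$ be positive and non-decreasing with $f(r)\to\infty$. Then the following hold as $\|x\|\to\infty$.
\begin{enumerate}
\item[(a)] If $f(r^2)-f(r)$ is bounded and $T_0(r)-f(r)$ is tight, then $\dL(0,x)-2f(\|x\|)$ is tight.
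\item[(b)] If $f(r^2)/f(r)\to1$ and $T_0(r)/f(r)\toinp1$, then $\dL(0,x)/f(\|x\|)\toinp2$.
\item[(c)] If $f(r^2)/f(r)$ is bounded and $\Pv(T_0(r)\le f(r))\to1$, then $\Pv(\dL(0,x)\le Cf(\|x\|))\to1$ for some $C$.
\end{enumerate}
\end{corollary}

Parts (a) and (b) cover $f(r)=c\log\log r$, and show that the factor $2$ in \cite[Theorem 1.3]{HK} is universal. Part (c) covers $f(r)=(\log r)^c$. Together with the lower bound in \eqref{eq:general}, it shows that escape times and distances have the same polylogarithmic exponent.

Our last theorem bounds the escape times themselves.

\begin{theorem}[The integral criterion is always necessary]\label{thm:criterion}
Consider a spatial network satisfying \textup{(H1)} and $\Ev[\sum_{x\in\CV\cap Q}\deg(x)^p]<\infty$ for some $p>1$. Given $G$, let the edge-weights be i.i.d.\ copies of $L$. There is $c=c(p)>0$ such that, almost surely, for every vertex $x$ there is $C_x<\infty$ with
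\[ T_x(r)\ge c\int_0^{\log\log r}F_L^{(-1)}\big(\exp\{-\e^y\}\big)\,\mathrm dy-C_x\qquad\text{for all }r\ge\e. \]
In particular, if $\mathbf I(L)=\infty$, then a.s.\ $V_x=\infty$ for all $x$.
\end{theorem}

By \cite[Theorems 1.1 and 1.3]{HK}, SFP with infinite-variance degrees explodes when $\mathbf I(L)<\infty$, and otherwise has distances of the order of this integral. So no network covered by Theorem \ref{thm:criterion} has distances of smaller order than SFP, whatever the law of $L$.

\begin{remark}[Examples]\label{rem:examples}
Let $\CV=\Z^d$ carry \emph{any} stationary field of vertex-weights $w_x\ge1$, or let $\CV$ be a Poisson process with i.i.d.\ weights $w_x\ge 1$. Suppose that $\Ev[w^{1+\ve}]<\infty$ for some $\ve>0$, and that for some $a>1$ and $\sigma\ge0$,
\begin{equation}\label{eq:kernel}
\Pv(xy\in\CE\mid\CV,w)\le C\big(w_x^\sigma w_y/\|x-y\|^d\big)^a .
\end{equation}
Since probabilities are at most one, we may decrease $a$ so that $a\le1+\ve$. Splitting according to whether $w_x>r^\delta$ gives
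\[ h(r)\le Cr^{-\delta}+Cr^{\delta\sigma a-(a-1)d}, \]
which yields (H1) for small $\delta$. Condition \eqref{eq:kernel} holds for SFP with $\alpha>d$ and $\gamma>1$, where $w=W^{d/\alpha}$ in the notation of \cite{HK}. It also holds for long-range percolation, infinite GIRGs, soft Boolean models and the age-dependent random connection model (see \cite{GGM} for the last two).

Condition (H2) holds for i.i.d.\ edge-weights with $F_L(\ve)>F_L(0)$ for all $\ve>0$. It survives when the weights are multiplied by positive functions of the degrees, vertex-weights or spans. Condition (H3) holds when the edges are conditionally independent with probabilities at least $c(1+\|x-y\|)^{-s}$, as in SFP, and the edge-weights are i.i.d.\ and not identically zero.

Finally, (H1) and (H2) hold for nearest-neighbour first passage percolation on $\Z^d$ with $F_L(0)=p_c<F_L(\ve)$ for all $\ve>0$. So, in every dimension, critical point-to-point times are tight if and only if $V_0<\infty$, and they then converge in law to $V^{(1)}+V^{(2)}$. The planar case, including the criterion for $V_0<\infty$, is analysed in \cite{DLW}.
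\end{remark}

\subsection{Organization of the paper}
Section \ref{s:discussion} discusses the hypotheses and some open problems. Section \ref{s:tools} contains the tools shared by the two main proofs. We prove Theorem \ref{thm:explosive} and its corollary in Section \ref{s:explosive}. Theorem \ref{thm:general}, its corollary and Theorem \ref{thm:criterion} are proved in Section \ref{s:conservative}. Section \ref{s:sharp} constructs the networks of Theorem \ref{thm:sharp}.

\subsection{Discussion and open problems}\label{s:discussion}
Neither (H2) nor (H3) can be dropped. Put independent copies of one-dimensional SFP with infinite-variance degrees on the horizontal lines of $\Z^2$, and add the vertical nearest-neighbour edges with weight $1$. The distance from $0$ to $(0,n)$ is then $n$. Yet the network explodes when the horizontal weights are exponential, and its escape times are doubly logarithmic when they equal $1$. If the vertical weights are exponential too, Theorem \ref{thm:explosive} shows that distances are tight, although no long edge joins two different lines.

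Our theorems concern infinite networks, and the paths they provide may travel much further than $\|x-y\|$. They therefore do not contain the results of \cite{KL,KLL} on finite GIRGs. Which general conditions allow the paths to stay in a box of side comparable to $\|x-y\|$?

Theorem \ref{thm:general} loses a constant factor in the polylogarithmic regime. It also excludes threshold models, in which a single edge cannot be inserted. It would be useful to have a version based on inserting a vertex. Finally, we do not know whether every $\psi$ in Theorem \ref{thm:sharp} admits an example with i.i.d.\ exponential weights.

\section{Rays, local modifications and short cycles}\label{s:tools}
In this section we prove four lemmas. The third is the combinatorial core of the paper.

A \emph{ray} from $x$ is an infinite self-avoiding path that starts at $x$. Events asserting the existence of rays are analytic sets, so they are measurable once the probability space is completed. Since bounded sets contain finitely many vertices, every ray leaves every bounded set.

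\begin{lemma}\label{lem:rays}
Every ray from $x$ has weight at least $V_x$. If $V_x<\infty$, then some ray from $x$, called \emph{optimal}, has weight $V_x$. Moreover, $T_x(r)\le V_x$ and
\begin{equation}\label{eq:lip}
V_x\le\dL(x,y)+V_y .
\end{equation}
If $v$ lies on an optimal ray, then the part of the ray from $v$ onwards has weight $V_v$.
\end{lemma}
\begin{proof}
A ray from $x$ of weight $t$ lies in $B_t(x)$, so $V_x\le t$. If $V_x<\infty$, there are self-avoiding paths from $x$ with distinct endpoints and weights at most $V_x+1/n$, for $n\ge1$. Degrees are finite, so a subsequence converges to a ray, all of whose initial segments have weight at most $V_x$. This ray leaves every ball, so $T_x(r)\le V_x$. The inclusion $B_t(y)\subseteq B_{t+\dL(x,y)}(x)$ gives \eqref{eq:lip}. Finally, the part of an optimal ray from $v$ onwards has weight at least $V_v$ by the first claim, and at most $V_v$ by \eqref{eq:lip} with $y=v$.
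\end{proof}

We shall use the mass transport principle \cite[Chapter 8]{LP}. If the mass $\varphi(x,y)\ge0$ sent from $x$ to $y$ is a translation-covariant function of the network, then
\begin{equation}\label{eq:mtp}
\Ev\Big[\sum_{x\in\CV\cap Q}\sum_{y\in\CV}\varphi(x,y)\Big]=\Ev\Big[\sum_{y\in\CV\cap Q}\sum_{x\in\CV}\varphi(x,y)\Big].
\end{equation}
Indeed, for $z\in\Z^d$ the expected mass sent from $Q$ to $z+Q$ equals that sent from $Q-z$ to $Q$.

Condition (H2) enters only through the next lemma.

\begin{lemma}[Local modification]\label{lem:modify}
Assume \textup{(H2)} and let $\CB$ be an event. Suppose that, with positive probability, there are a finite set $P$ of edges and an $\ve>0$ such that every replacement of the weights on $P$ by values in $(0,\ve)$ produces a network in $\CB$. Then $\Pv(\CB)>0$.
\end{lemma}
\begin{proof}
Suppose that $\Pv(\CB)=0$. We condition on $G$, and fix $P$ and a rational $\ve>0$. Take any event of positive probability that is determined by the weights outside $P$. Applying (H2) to the edges of $P$ one after the other, we see that its intersection with $\{0<L_e<\ve\text{ for all }e\in P\}$ has positive probability. Hence, given the weights outside $P$, the latter event a.s.\ has positive conditional probability, while $\CB$ has conditional probability zero. So a.s.\ some choice of weights in $(0,\ve)$ on $P$ produces a network outside $\CB$. There are countably many pairs $(P,\ve)$, which contradicts the assumption.
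\end{proof}

For a set $P$ of edges, $G\setminus P$ is the weighted graph with these edges deleted. The next lemma is deterministic.

\begin{lemma}[Counting bridges]\label{lem:count}
Let $k\in\N$, $\ell>0$ and $D\ge0$, and let $H$ be a set of $m$ vertices. Let $\beta_1,\dots,\beta_N$ be finite walks of weight at most $\ell$ with both ends in $H$, and let $P_1,\dots,P_N$ be sets of edges. Suppose that, for every $i$,
\begin{enumerate}
\item[(a)] the ends of $\beta_i$ are at distance larger than $(2k-1)\ell$ in $G\setminus P_i$;
\item[(b)] there are at most $D$ indices $j\ne i$ such that $\beta_i$ uses an edge of $P_j$.
\end{enumerate}
Then $N\le2(2D+1)m^{1+1/k}$.
\end{lemma}
\begin{proof}
Say that $i\neq j$ conflict if $\beta_i$ uses an edge of $P_j$ or $\beta_j$ uses an edge of $P_i$. By (b), the conflict graph has average degree at most $2D$. By Tur\'an's theorem, there is a set $I$ of at least $N/(2D+1)$ indices without conflicts.

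Form a multigraph on $H$ by joining the two ends of $\beta_i$ for each $i\in I$. By (a) it has no loops. Suppose that it has a cycle of length between $2$ and $2k$, and let $i$ be an index on this cycle. The other walks of the cycle join the ends of $\beta_i$, avoid $P_i$, and have total weight at most $(2k-1)\ell$. This contradicts (a). So the multigraph is a simple graph with no cycle of length at most $2k$.

It remains to recall the Moore bound $|I|\le2m^{1+1/k}$. If it failed, then repeatedly deleting vertices of degree at most $2m^{1/k}$ would leave a non-empty graph with all degrees larger than $m^{1/k}+1$. In that graph, more than $m$ non-backtracking walks of length $k$ start from any given vertex. Two of them would share their endpoint, which creates a cycle of length at most $2k$.
\end{proof}

We apply this lemma with $H=\partial\Lambda_n$, the set of vertices in $\Lambda_n$ that have a neighbour outside $\Lambda_n$. From now on,
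\[ m_n:=|\partial\Lambda_n|,\qquad k:=\lceil6d/\kappa\rceil . \]

\begin{lemma}[Small boundaries]\label{lem:boundary}
There is a constant $C$ such that, whenever $r\ge1$, $h(r)\le r^{-\kappa}$ and $n=\lceil r^2\rceil$,
\[ \Ev\big[m_n^{1+1/k}\big]\le Cn^{d-\kappa/4}. \]
Under \textup{(H1)}, this bound therefore holds for all large $n$.
\end{lemma}
\begin{proof}
A vertex of $\partial\Lambda_n$ is within distance $r$ of the complement of $\Lambda_n$, or it is incident to an edge of span larger than $r$. Hence
\[ \Ev[m_n]\le Cn^{d-1}r+n^dh(r)\le Cn^{d-\kappa/2}. \]
Also $\Ev[m_n^2]\le\Ev[|\CV\cap\Lambda_n|^2]\le Cn^{2d}$. By H\"older's inequality,
\[ \Ev\big[m_n^{1+1/k}\big]\le\Ev[m_n]^{1-1/k}\,\Ev[m_n^2]^{1/k}\le Cn^{d-\kappa/2+(d+\kappa/2)/k}, \]
and $(d+\kappa/2)/k\le\kappa/4$ by the choice of $k$.
\end{proof}

\section{`Explosive' proofs}\label{s:explosive}
This section contains the proofs of Theorem \ref{thm:explosive} and Corollary \ref{cor:explosive}. The upper bound comes from counting bridges, and the lower bound from a mass transport.

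\begin{proof}[Proof of Theorem \ref{thm:explosive}, upper bound]
Suppose that \eqref{eq:upper} fails with positive probability. Then there is a deterministic $a>0$ such that, with positive probability, some $x,y$ in the same component satisfy
\begin{equation}\label{eq:fail}
\dL(x,y)>V_x+V_y+a .
\end{equation}
Set $\ell:=a/(2k)$. A \emph{bridge} is a doubly infinite self-avoiding path $\beta$ of weight at most $\ell$, together with a finite non-empty subpath $P$, such that
\begin{itemize}
\item all edges of $P$ have positive weight;
\item the two rays of $\beta$ that start at the ends of $P$ and lead away from $P$ are at distance at least $a$ from each other in $G\setminus P$.
\end{itemize}

\emph{Step 1: bridges exist.} Let $x,y$ satisfy \eqref{eq:fail}, and take optimal rays from $x$ and $y$. By the triangle inequality these rays are at distance at least $a$ from each other. In particular they are disjoint. Choose a tail of each of weight at most $\ell/3$. Let $P$ be a path between the two tails with the smallest number of edges. It meets the tails only at its ends, and we shorten the tails so that they start there.

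Now replace the weights on $P$ by any values in $(0,\ell/(3|P|))$, where $|P|$ is the number of edges of $P$. This affects neither the tails nor distances in $G\setminus P$. So $P$ and the two tails form a bridge. By Lemma \ref{lem:modify}, a bridge exists with positive probability.

\emph{Step 2: bridges have positive density.} For $\eta>0$, call an edge \emph{heavy} if its weight is at least $\eta$. Say that a cube \emph{carries} the bridge $(\beta,P)$ if all edges of $P$ are heavy and all heavy edges of $\beta$ have both endpoints in the cube. For a given bridge, the first requirement holds when $\eta$ is small. The second then holds for a large cube, because a path of finite weight has finitely many heavy edges. By Step 1 and stationarity, we can fix $\eta>0$ and $J\in\N$ such that
\[ p:=\Pv(\Lambda_J\text{ carries a bridge})>0 . \]
If two disjoint cubes carry $(\beta,P)$ and $(\beta',P')$ respectively, then $\beta'$ uses no edge of $P$. Indeed, the edges of $P$ are heavy and lie in the first cube, while the heavy edges of $\beta'$ lie in the second.

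\emph{Step 3: there is no room for them.} The box $\Lambda_n$ contains $\lfloor n/J\rfloor^d$ disjoint integer translates of $\Lambda_J$. Let $N$ be the number of those that carry a bridge, and choose one bridge for each. Both rays of such a bridge start in $\Lambda_n$. Stop each of them just before it first leaves $\Lambda_n$. We obtain $N$ paths of weight at most $\ell$ with both ends in $\partial\Lambda_n$. They satisfy condition (a) of Lemma \ref{lem:count} since $a>(2k-1)\ell$, and condition (b) with $D=0$ by Step 2. Hence $N\le2m_n^{1+1/k}$. By Lemma \ref{lem:boundary}, for infinitely many $n$,
\[ p\lfloor n/J\rfloor^d=\Ev[N]\le Cn^{d-\kappa/4}. \]
This is false for large $n$, which proves \eqref{eq:upper}.
\end{proof}

For the lower bound we must exclude that infinitely many vertices are much closer to one fixed vertex than to infinity. The proof resembles the use of pivotal edges by Lyons and Schramm \cite{LS}.

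\begin{lemma}\label{lem:deep}
Assume \textup{(H2)}. Almost surely, for every vertex $u$ with $V_u<\infty$, only finitely many $y$ in the component of $u$ satisfy $\dL(u,y)\le V_y-1$.
\end{lemma}
\begin{proof}
For each $y$ with $V_y<\infty$ we select an optimal ray $\pi_y$ as follows. At each step, move to the lexicographically smallest neighbour for which the path so far extends to an optimal ray from $y$. The resulting ray is optimal, and the rule commutes with translations.

Fix $\eta>0$. Let $y$ send unit mass to each vertex $v$ of $\pi_y$ such that $V_v\le1$ and the next edge of $\pi_y$ has weight at least $\eta$. By Lemma \ref{lem:rays}, the part of $\pi_y$ after the first such vertex has weight at most $1$. So $y$ sends total mass at most $1/\eta$. By \eqref{eq:mtp}, a.s.\ no vertex receives infinite mass. Thus the event $\CB$ that some vertex receives infinite mass for some rational $\eta>0$ has probability zero.

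Suppose now that $V_u<\infty$ and that the set $Y$ of vertices $y$ in the statement is infinite. Let $P$ be a non-empty initial segment of $\pi_u$ such that the rest of $\pi_u$ has weight at most $1/4$. Replace the weights on $P$ by any values in $(0,1/(4|P|))$, and mark quantities in the new network by a prime. Then $V'_v\le1/2$ for all vertices $v$ of $P$, and no distance has grown by more than $1/4$. By \eqref{eq:lip}, for $y\in Y$,
\[ V_y'\le\dL(u,y)+\tfrac14+\tfrac12<V_y . \]
A ray from $y$ that uses no edge of $P$ still has weight at least $V_y$. Therefore $\pi'_y$ uses an edge of $P$, for every $y\in Y$. If $\eta$ is smaller than all the new weights on $P$, then each $y\in Y$ sends mass to a vertex of $P$. So the new network lies in $\CB$. By Lemma \ref{lem:modify}, the situation we started from has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explosive}, lower bound]
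We work on the event of Lemma \ref{lem:deep}. Let $V_x<\infty$ and $\delta>0$. Suppose that infinitely many $y$ are joined to $x$ by a self-avoiding path of weight less than $V_x+V_y-\delta$. For a vertex $v$ on such a path, let $t(v)$ be the weight of the segment from $x$ to $v$. By \eqref{eq:lip} we have $V_y\le t(y)-t(v)+V_v$, and so
\begin{equation}\label{eq:star}
t(v)<V_x+V_v-\delta .
\end{equation}
A subsequence of these paths converges to a ray $(v_n)_{n\ge0}$ from $x$, all of whose vertices satisfy \eqref{eq:star}.

If this ray has finite weight, then $V_{v_n}\to0$ and $\lim_n t(v_n)\ge V_x$ by Lemma \ref{lem:rays}. This contradicts \eqref{eq:star}. If it has infinite weight, choose $j$ with $t(v_j)\ge V_x+1$. Then, for all $n\ge j$,
\[ \dL(v_j,v_n)\le t(v_n)-t(v_j)\le V_{v_n}-1, \]
which contradicts Lemma \ref{lem:deep}. Hence $\dL(x,y)\ge V_x+V_y-\delta$ for all but finitely many $y$ in the component of $x$. Together with \eqref{eq:upper}, this proves \eqref{eq:limit}.
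\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explosive}]
Since $G$ is connected, the event $\{V_0<\infty\}$ is translation invariant by \eqref{eq:lip}. So it has probability zero or one. If $V_0=\infty$, then all balls $B_t(0)$ are finite, that is, $\dL(0,x)\to\infty$. Assume now that $V_0<\infty$ a.s.

Under mixing, $(V_0,V_x)\toindis(V^{(1)},V^{(2)})$, so (a) follows from \eqref{eq:limit}. Part (c) holds because $\dL(y,z)-\dL(x,z)\to V_y-V_x$ as $\|z\|\to\infty$.

For (b), explosion times tend to zero along an optimal ray, so stationarity gives $\Phi(t)>0$ for $t>0$. By the ergodic theorem, a.s.\ the set $\{y:V_y\le t\}$ has density $\Phi(t)$, along the boxes $[-n,n]^d$, for all rational $t$ and all discontinuity points $t$ of $\Phi$. By monotonicity this extends to all real $t$. By Theorem \ref{thm:explosive}, the ball $B_t(0)$ contains $\{y:V_y\le t-V_0\}$. Up to a finite set, it is contained in $\{y:V_y\le t-V_0+\delta\}$ for each $\delta>0$. The right-continuity of $\Phi$ gives (b).
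\end{proof}

\section{`Conservative' proofs}\label{s:conservative}
Here we prove Theorem \ref{thm:general}, Corollary \ref{cor:general} and Theorem \ref{thm:criterion}. The main step is the following proposition, which says that any two vertices that escape quickly are close to each other. It plays the role that two-arm estimates for distant vertices play in Bernoulli percolation \cite{Cerf}. Since it holds for all pairs in a ball at once, we can apply it to vertices selected by optimal paths.

\begin{proposition}[Gluing]\label{prop:glue}
Assume \textup{(H1)} and \textup{(H3)}, and let $K_0:=\lceil4(d+s+4)/\kappa\rceil$. Almost surely, the following holds for all large integers $\rho$. For all vertices $u,v$ of norm at most $\rho$ and all integers $t\in[1,\rho]$,
\begin{equation}\label{eq:glue}
\max\{T_u(\rho^{K_0}),T_v(\rho^{K_0})\}\le t\quad\Longrightarrow\quad\dL(u,v)\le2k(2t+M).
\end{equation}
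\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general} subject to Proposition \ref{prop:glue}]
The closed Euclidean balls of radius $r$ around $x$ and $y$ are disjoint. Take any path from $x$ to $y$. The part before it first leaves the ball around $x$ has weight at least $T_x(r)$. The part after it last enters the ball around $y$ has weight at least $T_y(r)$. This gives the lower bound in \eqref{eq:general}.

For the upper bound, let $K:=K_0+1$ and $\rho:=\lceil5r\rceil$. Fix $x$. For all but finitely many $y$, the conclusion of Proposition \ref{prop:glue} holds for this $\rho$, and moreover $r\ge\max\{1,\|x\|\}$ and $r^K-r\ge\rho^{K_0}$. Consider such a $y$ with $\Delta_x+\Delta_y\le r$.

Take a path $\pi$ that attains $T_x(r^K)$. Its last vertex has a neighbour $z$ with $\|z-x\|>r^K$. Extend $\pi$ by $z$, and let $u$ be the vertex just before the extended path first leaves the ball of radius $r$ around $x$. The part of $\pi$ up to $u$ has weight between $T_x(r)$ and $T_x(r)+\Delta_x$. So the rest of $\pi$ has weight at most $\Delta_x$. Since $\|z-u\|>r^K-r\ge\rho^{K_0}$, we get
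\[ \dL(x,u)\le T_x(r)+\Delta_x,\qquad T_u(\rho^{K_0})\le\Delta_x . \]
Define $v$ in the same way, starting from $y$. Both $u$ and $v$ have norm at most $\|x\|+4r\le\rho$. We apply \eqref{eq:glue} with $t:=\lfloor\Delta_x+\Delta_y\rfloor+1\le\rho$ and obtain
\[ \dL(x,y)\le T_x(r)+T_y(r)+\Delta_x+\Delta_y+2k(2t+M). \]
This is the upper bound in \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
Fix a large integer $\rho$ and an integer $t\in[1,\rho]$, and set
\[ R:=\rho^{K_0},\qquad n:=\lfloor R/d\rfloor,\qquad \ell:=2t+M. \]
The constants below depend on neither $\rho$ nor $t$. Consider an ordered pair of vertices $(u,v)$ with $0<\|u-v\|\le2\rho$. We call it \emph{bad} if, after deleting the edge $uv$ when it is present,
\begin{equation}\label{eq:bad}
T_u(R)\le t,\qquad T_v(R)\le t,\qquad\dL(u,v)>2k\ell .
\end{equation}
We call it \emph{pivotal} if it is bad and $1/M\le L_{uv}\le M$.

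\emph{Step 1: a pair that violates \eqref{eq:glue} is bad.} Such a pair satisfies \eqref{eq:bad} before the deletion. In particular $L_{uv}>2k\ell>t$, so the paths attaining $T_u(R)$ and $T_v(R)$ do not use $uv$. Nor can $uv$ be the edge $yz$ in \eqref{eq:T}, because $\|u-v\|\le R$. Hence \eqref{eq:bad} still holds after the deletion.

\emph{Step 2: from bad pairs to pivotal pairs.} Let $b$ and $b'$ be the expected numbers of bad and of pivotal pairs $(u,v)$ with $u\in Q$. Whether $(u,v)$ is bad is determined by $\CV$ and $(L_f)_{f\ne uv}$. So (H3) gives
\begin{equation}\label{eq:bb}
b\le M(1+2\rho)^s\,b' .
\end{equation}

\emph{Step 3: pivotal pairs are rare.} Let $(u,v)$ be pivotal with $u,v\in\Lambda_n$. The diameter of $\Lambda_n$ is at most $R$. So, by \eqref{eq:bad}, each of $u$ and $v$ is joined to $\partial\Lambda_n$ by a path of weight at most $t$ that avoids the edge $uv$. Together with $uv$, these two paths form a walk of weight at most $\ell$ with both ends in $\partial\Lambda_n$. In $G\setminus\{uv\}$, the distance between its ends exceeds $2k\ell-2t\ge(2k-1)\ell$. The walk contains at most $M\ell$ edges of pivotal pairs, since each has weight at least $1/M$.

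We apply Lemma \ref{lem:count} with one walk for each unordered pivotal pair in $\Lambda_n$, with $P=\{uv\}$ and $D=M\ell$. It shows that $\Lambda_n$ contains at most $4(2M\ell+1)m_n^{1+1/k}$ ordered pivotal pairs. For large $\rho$, at least $(n/2)^d$ integer translates of $Q$ in $\Lambda_n$ are further than $2\rho$ from the complement of $\Lambda_n$. By stationarity and Lemma \ref{lem:boundary},
\begin{equation}\label{eq:piv}
b'\le C\ell\,n^{-d}\,\Ev\big[m_n^{1+1/k}\big]\le C\rho\,R^{-\kappa/4}.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:bb}, \eqref{eq:piv} and the choice of $K_0$, we have $b\le C\rho^{-d-3}$. We sum this over the $O(\rho^d)$ unit cubes that may contain $u$ and over the $\rho$ values of $t$. By Step 1, the probability that \eqref{eq:glue} fails for some $u,v,t$ is at most $C\rho^{-2}$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
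Let $r=\|x\|/3$, and note that $T_x(\cdot)$ has the same law as $T_0(\cdot)$. In all three cases $f$ grows at most like a power of $\log r$. So $\Delta_0+\Delta_x\le r$, and hence \eqref{eq:general}, holds with probability tending to one. Iterating the assumption on $f$ shows that $f(r^K)$ is $f(r)+O(1)$ in case (a), $(1+o(1))f(r)$ in case (b), and $O(f(r))$ in case (c). By monotonicity the same is true of $f(\|x\|)$. Accordingly, $\Delta_0+\Delta_x$ is tight in case (a), it is $o(f(r))$ in probability in case (b), and it is at most $Cf(r)$ with probability tending to one in case (c). Each claim now follows from \eqref{eq:general}.
\end{proof}

The next proof bounds a passage time by the sum of the smallest weights in successive generations, as in \cite{ADGO,HK}. A mass transport takes the place of the comparison with a branching process.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
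For a translation-covariant set $A$ of vertices, write $\mu(A):=\Ev[|A\cap Q|]$. Let $A^{(n)}$ be the set of vertices within graph distance $n$ of $A$, and let $\theta:=1-1/p$. By \eqref{eq:mtp} and H\"older's inequality,
\[ \mu(A^{(1)})\le\Ev\Big[\sum_{x\in A\cap Q}(1+\deg(x))\Big]\le C\mu(A)^\theta . \]
Since $\sum_j\theta^j<\infty$, iteration gives $\mu(A^{(n)})\le C\mu(A)^{\theta^n}$ with $C$ independent of $n$.

Let $b:=2/\theta$ and $r_n:=\exp\{b^n\}$. Let $A_n$ be the set of vertices that have degree larger than $r_n$ or are incident to an edge of span larger than $r_n$. By Markov's inequality and (H1), $\mu(A_n)\le Cr_n^{-\kappa}$. Hence $\mu(A_n^{(n)})\le C\exp\{-\kappa2^n\}$, which is summable. So a.s.\ every vertex $x$ lies in only finitely many of the sets $A_n^{(n)}$. Writing $\xi:=2b$, we deduce that for all large $n$,
\begin{itemize}
\item[(i)] at most $r_n^{n+1}$ edges join the vertices at graph distance $n$ from $x$ to those at graph distance $n+1$;
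\item[(ii)] every $z$ within graph distance $n+1$ of $x$ satisfies $\|z-x\|\le(n+1)r_n\le\exp\{\xi^n\}$.
\end{itemize}
The function $g(y):=F_L^{(-1)}(\exp\{-\e^y\})$ is non-increasing, and $\Pv(L<g(n\log\xi))\le\exp\{-\xi^n\}$. Given $G$, the probability that some edge in (i) has weight less than $g(n\log\xi)$ is thus at most $\exp\{(n+1)b^n-\xi^n\}$, which is summable. So there is a random $n_0$ such that, for all $n\ge n_0$, (ii) holds and all edges in (i) have weight at least $g(n\log\xi)$.

Let $\exp\{\xi^n\}\le r<\exp\{\xi^{n+1}\}$ with $n\ge n_0$. By (ii), every vertex $y$ as in \eqref{eq:T} is at graph distance at least $n+1$ from $x$. Therefore
\[ T_x(r)\ge\sum_{j=n_0}^ng(j\log\xi)\ge\frac1{\log\xi}\int_{n_0\log\xi}^{\log\log r}g(y)\,\mathrm dy . \]
This proves the bound with $c=1/\log\xi$. The last claim follows from $V_x\ge T_x(r)$.
\end{proof}

\section{Explosion with unbounded distances}\label{s:sharp}
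We finish with the proof of Theorem \ref{thm:sharp}. We build layers that get sparser geometrically, and spread the edges between them so widely that different rays are rarely linked by a light path.

\subsection{The graph}
Let $(D_i)_{i\ge0}$ and $(N_i)_{i\ge0}$ be non-decreasing integer sequences with $D_0=N_0=1$ and $D_i\le N_i$. Let $U$ be a uniformly distributed $2$-adic integer. The \emph{level} of $x\in\Z^d$ is the largest $i$ such that $2^i$ divides $x_1+U$. It is a.s.\ finite, and it is at least $i$ with probability $2^{-i}$. On each line in the first coordinate direction, the vertices of level $i$ have spacing $2^{i+1}$.

The graph contains all nearest-neighbour edges, which have \emph{rank} $0$. Given $U$, each vertex of level $i\ge1$ independently chooses a uniform set of $D_i$ \emph{parents} among the next $N_i$ vertices of level $i+1$ to its right on its line. It is joined to them by edges of rank $i$. A vertex of level $i+1$ is a possible parent of exactly $2N_i$ vertices. The graph is therefore connected and stationary, and its degrees are finite.

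Edges of rank $i\ge1$ have span between $2$ and $2^{i+2}N_i$. If $2^{i+1}N_{i-1}\le r<2^{i+2}N_i$, then both ends of an edge of span larger than $r$ have level at least $i$, and so $h(r)\le2^{-i}$. Thus $h(r)\le\psi(r)$ for all large $r$, provided that
\begin{equation}\label{eq:psi}
2^{-i}\le\psi(2^{i+2}N_i)\qquad\text{for all large }i.
\end{equation}

\begin{lemma}\label{lem:paths}
Let $Z_{i,n}(x)$ be the number of self-avoiding paths from $0$ to $x$ with $n$ edges and largest rank $i$. Then $Z_{i,n}(x)=0$ when $\|x\|>n2^{i+2}N_i$, and for all $x$,
\[ \Ev[Z_{i,n}(x)]\le n(2d+3D_i)^{n-1}D_i/N_i . \]
\end{lemma}
\begin{proof}
The first claim follows from the bound on spans. For the second, condition on $U$, and let $q(u,v)$ be the probability that $uv$ is an edge of rank at most $i$. Then $\sum_vq(u,v)\le2d+3D_i$. Parents are sampled without replacement, so the probability that given distinct pairs are all such edges is at most the product of their values of $q$. Choose the position of an edge of rank $i$ on the path, in one of $n$ ways, and bound its factor by $D_i/N_i$. Then sum over the part before this edge, starting from $0$, and over the part after it, starting from $x$.
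\end{proof}

\subsection{The edge-weights}
For each fixed $t>0$, we bound $\Pv(\dL(0,x)<t)$ by the expected number of self-avoiding paths from $0$ to $x$ of weight at most $t$. This is a series in which, by Lemma \ref{lem:paths}, each term vanishes for large $\|x\|$. To prove that $\dL(0,x)\toinp\infty$, it is thus enough to dominate the series by a convergent one that does not depend on $x$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}, exponential weights]
Let $\psi(r)=\exp\{-(\log r)^\beta\}$, and choose $\ve>0$ with $(1+2\ve)\beta<1$. For $i\ge1$ set
\[ D_i:=\lceil i^{1+\ve}\rceil,\qquad N_i:=\lceil\exp\{i^{1+2\ve}\}\rceil . \]
Then $(\log(2^{i+2}N_i))^\beta=o(i)$, so \eqref{eq:psi} holds. Give the edges i.i.d.\ exponential weights of mean one. Start at a vertex of level $1$ and always take the lightest edge to a parent. This ray has expected weight $\sum_{i\ge1}1/D_i<\infty$, so $V_0<\infty$ a.s. A path with $n$ edges has weight at most $t$ with probability at most $t^n/n!$. By Lemma \ref{lem:paths}, our series is dominated by
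\[ \sum_{i\ge0}\sum_{n\ge1}n(2d+3D_i)^{n-1}\frac{D_i}{N_i}\frac{t^n}{n!}=t\sum_{i\ge0}\frac{D_i}{N_i}\,\e^{t(2d+3D_i)}<\infty. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, general $\psi$]
Set $D_i:=1$ and $N_i:=2^{ij_i^2}$ for a non-decreasing sequence of integers $j_i\ge2$. Since $\log\psi(r)/\log r\to0$, condition \eqref{eq:psi} holds for every constant sequence $(j_i)$. Hence it also holds for some sequence with $j_i\to\infty$, which we fix.

Let $A:=(4d+6)^3$. Choose a distribution function $F$ of a law on $(0,1]$, with $F(u)>0$ for all $u>0$, such that
\begin{equation}\label{eq:F}
F(j_i^{-1/2})\le(4A^i)^{-2}\qquad\text{for all }i\ge1 .
\end{equation}
This is possible because $(j_i)$ takes each value finitely often. Let $(X_e)$ be i.i.d.\ with distribution function $F$, and give an edge $e$ of rank $i$ the weight $2^{-i}X_e$. Then (H2) holds. Following the parents from a vertex of level $1$ gives a ray of weight at most $1$, so $V_0<\infty$.

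Consider self-avoiding paths from $0$ to $x$ with largest rank $i\ge1$ and with $j\ge0$ edges of rank $0$. Each vertex has at most one parent. So a segment without edges of rank $0$ first goes up in level and then goes down, and it has at most $2i$ edges. The whole path therefore has at most $3i(j+1)$ edges. By Lemma \ref{lem:paths}, the expected number of these paths is at most $A^{i(j+1)}/N_i$. Each of them has weight at most $t$ with probability at most $p_j:=\Pv(X_1+\dots+X_j\le t)$. For $j\ge1$,
\[ p_j\le2^jF(2t/j)^{j/2}, \]
since at least half of the summands must be at most $2t/j$.

As $F(u)\to0$ when $u\downarrow0$, the sequence $p_j$ decays faster than any exponential. So the contribution $\sum_j(2d)^jp_j$ of the paths with largest rank $0$ is finite, and so is the contribution of each fixed $i\ge1$. Now let $i$ be so large that $j_i\ge4t^2$. For $j\ge j_i$ we have $2t/j\le j_i^{-1/2}$, and \eqref{eq:F} gives $p_j\le(2A^i)^{-j}$. Using $p_j\le1$ for $j<j_i$, we obtain
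\[ \frac1{N_i}\sum_{j\ge0}A^{i(j+1)}p_j\le\frac{2A^{ij_i}+2A^i}{N_i}\le4\big(A\,2^{-j_i}\big)^{ij_i}. \]
This is summable in $i$ because $j_i\to\infty$, which finishes the proof.
\end{proof}

\end{document}
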